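# The exact gap between iteration and bar recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longley proved that bar recursion, taken uniformly in the tree, is not definable in Gödel's System T with minimization. We strengthen this in three ways. First, we determine which *individual* trees are out of reach. Relative to a number-theoretic oracle, recursion along a tree is definable in T + min exactly when the tree has height below $\varepsilon_0$, and we find the exact threshold for every fragment $\mathrm T_k+\min$. These thresholds are unchanged by parallel-or, and the $\varepsilon_0$ threshold is unchanged by the fan functional. Second, Longley's uniform theorem remains true when all monotone first-order operations are added. Third, on the Kleene–Kreisel continuous functionals, bar recursion is all that iteration lacks: with primitive recursion and minimization it generates every total Kleene-computable functional, at every type.

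## 1. Setting and results

### 1.1 Definitions

Types are built from $\mathsf N$ by $\to$. The language $\mathrm T_k$ is the typed $\lambda$-calculus with numerals, *suc*, *pre*, *ifzero*, and recursors $\mathit{rec}_\sigma$ for $\sigma$ of level at most $k$. Their union is $\mathrm T$. The term $\min f\,n$ searches for the least zero of $f$ from $n$ upwards. The language $\mathrm T+\min$ has the same power as higher-order while loops [7, §2.1].

Except in §§7–8, terms are interpreted in Scott's model $D$ of partial continuous functionals, with $D_{\mathsf N}=\mathbb N_\bot$. For $\mathrm T+\min$ this agrees with call-by-name evaluation [12]. An *oracle* is a constant for the strict extension of an arbitrary function $\mathbb N\to\mathbb N$. We use two extensions of $\mathrm T+\min$.

* $\mathrm T_k^{\parallel}$ is $\mathrm T_k+\min$ with a constant for **every** monotone function $\mathbb N_\bot^r\to\mathbb N_\bot$. It contains parallel-or, the parallel conditional and all oracles. Put $\mathrm T^{\parallel}=\bigcup_k\mathrm T_k^{\parallel}$.
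* $\mathrm T^{\rm fan}$ is $\mathrm T+\min$ with all oracles and a constant Fan. If $F$ is defined on the strict extension of every $f\in2^{\mathbb N}$, then $\mathrm{Fan}(F)$ is its least modulus of uniform continuity on $2^{\mathbb N}$. Otherwise $\mathrm{Fan}(F)=\bot$. By compactness, Fan is Scott continuous.

We identify finite sequences of numbers with their codes. We write $t\preceq s$ for "$t$ is a prefix of $s$" and $t*x$ for a one-step extension. A *tree* is a nonempty prefix-closed set $\mathcal T\subseteq\mathbb N^*$ with no infinite path, in which each node has either no children (a *leaf*) or all children (an *internal node*). Its ordinal height is $\mathrm{ht}(\mathcal T)$.

An *input* is a pair $(L,G)$ of types $\mathsf N\to\mathsf N$ and $\mathsf N\to(\mathsf N\to\mathsf N)\to\mathsf N$. It is *total* if $L(t)$ and $G(t,g)$ are numbers whenever $t$ is a number and $g$ maps numbers to numbers. By monotonicity, $G(t,g)$ then depends only on $g|\mathbb N$. For a total input, bar recursion along $\mathcal T$ is
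$$
B(t)=\begin{cases}L(t)&t\text{ a leaf},\\ G(t,\lambda x.B(t*x))&t\text{ internal}.\end{cases}\tag{1}
$$
Put $B_{\mathcal T}(L,G)=B(\langle\rangle)$. A term *computes* $B_{\mathcal T}$ if it returns this value on all total inputs. It *weakly computes* $B_{\mathcal T}$ if it does so on all *simple* inputs, meaning those definable from numerals, *pre* and *ifzero* alone.

The *Spector tree* of a functional $F$ stops at the first $t$ with $F(t0^\omega)<|t|$. The *Kohlenbach tree* stops at the first $t$ with $F(t0^\omega)=F(t1^\omega)$. Following [7], a term $\Phi$ is a *weak bar recursor* of either kind if $\Phi FLG$ satisfies (1) on the tree of $F$ whenever $F,L,G$ are definable in $\mathrm T_0^{\rm str}$, the version of $\mathrm T_0$ with strict primitive recursion. A *simplified* one need only handle $L(t)=2t+1$ and $G$ independent of $t$.

### 1.2 Previous results

Kleene [6] and Bergstra [2] separated minimization from general recursion on total functionals, using discontinuous and non-computable arguments respectively. Normann [9] constructed a continuous functional whose Wainer hierarchy does not collapse. Berger [1] separated minimization from recursion using partial arguments.

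For total computable arguments, the strongest results I know are these.

* **Longley and Normann** [8, Theorem 6.3.27]: $\mathit{rec}_{\mathsf N\to\mathsf N}$ is not definable in $\mathrm T_0^{\rm str}+\min$, even on total arguments.
* **Longley** [7, §3]: no simplified weak bar recursor is a left-well-founded sequential procedure. Hence none is definable in $\mathrm T+\min$.

Longley's counterexample trees depend on the candidate program and have finite height. Recursion along each of them is $\mathrm T$-definable, so his proof shows a failure of uniformity. A footnote in [7] announces that the hierarchy $\mathrm T_k+\min$ is strict; I know of no published proof.

In the positive direction, Schwichtenberg [15] and Oliva and Steila [11] showed that bar recursion of types 0 and 1 with a fixed $\mathrm T$-definable stopping functional is $\mathrm T$-definable.

### 1.3 New results

Put $\kappa_0=\omega$ and $\kappa_{k+1}=\omega^{\kappa_k}$, so that $\sup_k\kappa_k=\varepsilon_0$. Let $\mathrm{rk}(\mathcal T)$ be Schmidt's rank [14], recalled in §2.

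**Theorem A (exact thresholds).** *For every tree $\mathcal T$ and every $k\ge0$, the following are equivalent.*

* *(a) $\mathrm{rk}(\mathcal T)<\kappa_k$. For $k\ge1$ this is equivalent to $\mathrm{ht}(\mathcal T)<\kappa_k$.*
* *(b) Some term of $\mathrm T_k$ with one oracle computes $B_{\mathcal T}$.*
* *(c) Some term of $\mathrm T_k^{\parallel}$ weakly computes $B_{\mathcal T}$.*

*Moreover, some term of $\mathrm T^{\rm fan}$ weakly computes $B_{\mathcal T}$ if and only if $\mathrm{ht}(\mathcal T)<\varepsilon_0$.*

**Corollary A′.** *For each $\alpha\le\varepsilon_0$ there is a primitive recursive tree $\mathcal T[\alpha]$ with the following property. If $\alpha<\kappa_k$, then $B_{\mathcal T[\alpha]}$ is computed in $\mathrm T_k$ without oracles. Otherwise it is not weakly computed in $\mathrm T_k^{\parallel}$. In particular:*

* *the single tree $\mathcal T[\varepsilon_0]$ defeats every program of $\mathrm T^{\parallel}$ and every program of $\mathrm T^{\rm fan}$;*
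* *$\mathrm T_{k+1}$ defines a total third-order functional that no term of $\mathrm T_k^{\parallel}$ matches on simple inputs.*

**Theorem B (the uniform theorem with parallelism).** *No term of $\mathrm T^{\parallel}$ is a weak bar recursor, whether Spector or Kohlenbach, simplified or not.*

Let $\mathsf{Ct}$ be the Kleene–Kreisel continuous functionals. *Kleene computable* means computable by the schemes S1–S9. *$\mu$-computable* means computable by S1–S8 (primitive recursion) and minimization. Let $\mathrm{BR}_k\in\mathsf{Ct}$ be Spector's number-valued bar recursor over sequences of objects of pure type $k$. It has level $k+3$, and $\mathrm{BR}_0$ is the functional studied in [7].

**Theorem C (completeness).** *A total functional in $\mathsf{Ct}$ of level at most $k+3$ is Kleene computable if and only if it is $\mu$-computable from $\mathrm{BR}_k$.*

Longley showed that $\mathrm{BR}_0$ lies beyond iteration. Theorem C shows that it has the *greatest* $\mu$-degree among the Kleene-computable functionals of its level.

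## 2. The rank of a tree

For $X\subseteq\mathbb N^*$ put $X_r=\{s\in X:r\preceq s\}$. A *trunk* is a finite nonempty prefix-closed set $S$, and $\partial S=\{t*x\notin S:t\in S\}$. Every sequence outside $S$ extends exactly one member of $\partial S$.

Define families $I_\alpha$ by recursion. Let $I_{<\alpha}=\{\emptyset\}\cup\bigcup_{\beta<\alpha}I_\beta$, and put
$$
X\in I_\alpha\iff\text{there is a trunk $S$ with $X_r\in I_{<\alpha}$ for all $r\in\partial S$.}
$$

**Lemma 1.**

1. *$I_\alpha$ increases with $\alpha$, contains all finite sets, and is closed under subsets and finite unions. A witnessing trunk may be enlarged.*
2. *If $X^x\in I_{<\alpha}$ for every $x\in\mathbb N$, then $\{t\}\cup\bigcup_x(X^x)_{t*x}\in I_\alpha$.*

*Proof.* (1) Monotonicity is clear, and every finite set lies in a trunk. Closure under subsets follows by induction on $\alpha$. If $S'\supseteq S$, each $r'\in\partial S'$ extends some $r\in\partial S$, so $X_{r'}\subseteq X_r$. Thus witnesses may be enlarged. For unions, take a common witness and use induction on $\alpha$.

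(2) Take the trunk consisting of the prefixes of $t$. ∎

For $t\in\mathcal T$ let $\mathrm{rk}(t)$ be the least $\alpha$ with $\mathcal T_t\in I_\alpha$, and put $\mathrm{rk}(\mathcal T)=\mathrm{rk}(\langle\rangle)$. By Lemma 1(2) and induction, $\mathrm{rk}(t)$ exists and is at most the height $\mathrm{ht}(t)$ of the subtree at $t$.

Intersecting $\mathcal T_t$ with a witnessing trunk that contains $t$ gives a finite subtree $U_t$, rooted at $t$, such that
$$
\text{every child $r\in\mathcal T\setminus U_t$ of a node of $U_t$ has }\mathrm{rk}(r)<\mathrm{rk}(t).\tag{2}
$$
Induction on rank now gives
$$\mathrm{ht}(t)\le\omega\cdot\mathrm{rk}(t)+|U_t|<\omega\cdot(\mathrm{rk}(t)+1).$$
The ordinals $\varepsilon_0$ and $\kappa_k$ for $k\ge1$ exceed $\omega$ and are closed under multiplication. So the rank lies below one of them exactly when the height does.

## 3. Infinitary normal forms

We use Tait's method of infinite terms [16]; see [17] for a recent treatment with similar estimates. To obtain sharp bounds in the presence of parallelism, we leave first-order redexes unreduced and do not charge for them.

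A *gate* is one of the following Scott-continuous operations on $\mathbb N_\bot$:

* a monotone function of finitely many arguments, possibly none;
* $\mathrm{case}(c;b_0,b_1,\dots)$, equal to $b_c$, or to $\bot$ if $c=\bot$;
* $\mathrm{least}(b_0,b_1,\dots)$, equal to $n$ if $b_n=0$ and $b_0,\dots,b_{n-1}$ are positive numbers, and to $\bot$ if there is no such $n$.

**Lemma 2.** *Let $\theta$ be a gate and let $b,b^0,b^1,\dots$ be argument tuples. Suppose $\theta(b^n)=v\in\mathbb N$ for infinitely many $n$. Suppose also that, for each coordinate $i$, we have $b^n_i\sqsubseteq b_i$ for all large $n$. Then $\theta(b)=v$.*

*Proof.* For a finitary gate, use monotonicity. For least, only the coordinates $0,\dots,v$ matter. For case, take a large $n$ with $\theta(b^n)=v$. The selector of $b^n$ is defined, so it equals the selector $c$ of $b$. For $n$ large enough, $v=b^n_c\sqsubseteq b_c$. ∎

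*Expressions* $E$, which have type $\mathsf N$, and *procedures* $P$ are generated inductively by
$$
E::=\theta(E_0,E_1,\dots)\ \mid\ x\,P_1\cdots P_r\ \mid\ P\,P_1\cdots P_r,\qquad P::=\lambda\vec x.E .
$$
A procedure that binds no variables is just an expression. The third form requires $r\ge1$ and is called a *cut*. Its *level* is the level of the type of its head $P$. Expressions are well-founded countable syntax trees with the evident denotations in $D$.

For $\ell\in\{1,2\}$ define an ordinal measure $|\cdot|_\ell$ by
$$
|x|_\ell=0,\qquad|\lambda\vec x.E|_\ell=|E|_\ell,\qquad|\theta(E_0,E_1,\dots)|_\ell=\sup_i|E_i|_\ell,
$$
$$
|H\,P_1\cdots P_r|_\ell=\max(|H|_\ell,|P_1|_\ell,\dots,|P_r|_\ell)+\epsilon .
$$
Here $H$ is a variable or a procedure. We take $\epsilon=1$ if its type has level at least $\ell$, and $\epsilon=0$ otherwise.

**Lemma 3.** *Let $d\ge\ell$, and suppose all cuts of $E$ have level at most $d$. Then $E$ has the same denotation as an expression $E'$ whose cuts have level below $d$, with $|E'|_\ell\le2^{|E|_\ell}$.*

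*Proof.* We omit the subscript $\ell$. If all $|P_i|\le\beta$, then
$$|E[\vec x:=\vec P]|\le\beta+|E|.$$
This follows by induction on $E$, from $\sup_i(\beta+\gamma_i)\le\beta+\sup_i\gamma_i$ and associativity of addition. The cuts created by the substitution have the levels of the $x_i$.

Now define $E'$ by recursion, transforming the immediate constituents first. For a gate, use $\sup_i2^{\gamma_i}\le2^{\sup_i\gamma_i}$. For an application, let $\gamma$ be the maximum measure of its head and arguments. After transformation, these have measure at most $2^\gamma$.

If the application is not a cut of level $d$, keep it. Its new measure is at most $2^\gamma+\epsilon\le2^{\gamma+\epsilon}$.

If it is a cut $(\lambda\vec x.E_0)\vec P$ of level $d$, then $\epsilon=1$. Replace it by $E_0'[\vec x:=\vec P']$, which has measure at most $2^\gamma+2^\gamma=2^{\gamma+1}$. The new cuts have level below $d$. ∎

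Call an expression *normal* if all its cuts have level 1.

**Proposition 4.**

1. *Every term of $\mathrm T_k^{\parallel}$ of type $\mathsf N$, possibly open, has the denotation of a normal expression $E$ with $|E|_2<\kappa_k$.*
2. *Every such term of $\mathrm T+\min$ with oracles has the denotation of a cut-free expression $E$ with $|E|_1<\varepsilon_0$, whose only gates are numerals, case and least.*

*Proof.* Put the term in long $\beta\eta$-normal form and replace each constant by a cut-free procedure. First-order constants are given by gates. In (2) they can all be written with case and numerals. For the other constants use
$$
\min=\lambda fn.\,\mathrm{case}(n;M_0,M_1,\dots),\qquad M_i=\mathrm{least}(\underbrace{1,\dots,1}_{i},f\,i,f(i+1),\dots),
$$
$$
\mathit{rec}_\sigma=\lambda xfn\vec y.\,\mathrm{case}(n;R_0,R_1,\dots),
$$
where $R_i$ is the long normal form of the finite term $f(\cdots(f\,x\,0)\cdots)(i-1)\,\vec y$.

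These procedures have measure at most $\omega$. For $\ell=2$ they have measure 0, except for $\mathit{rec}_\sigma$ with $\sigma\ne\mathsf N$. The type of $\mathit{rec}_\sigma$ has level $\mathrm{lev}(\sigma)+2$. So if the recursors have level at most $k$, we obtain an expression with cuts of level at most $k+2$ and measure at most $\omega+n$, for some $n$. The measure is finite if $k=0$ and $\ell=2$.

For (1), apply Lemma 3 at levels $k+2,\dots,2$, that is, $k+1$ times. If $k=0$ the measure stays finite. If $k\ge1$, the first two passes give the bounds $2^{\omega+n}=\omega\cdot2^n$ and $2^{\omega\cdot2^n}=\omega^{2^n}<\kappa_1$. Each of the remaining $k-1$ passes turns a bound below $\kappa_j$ into a bound below $\kappa_{j+1}$.

For (2), use $\ell=1$ and one more pass. ∎

## 4. Lower bounds for a fixed tree

### 4.1 Test inputs

Let $\varphi_K$ be the strict function with $\varphi_K(K)=K$ and $\varphi_K(y)=0$ for all other numbers $y$. We define three families of inputs $(L,G)$, all strict in the index $t$.

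* $Z^m$: here $L(t)=0$. Also $G(t,g)=0$ if $g(0),\dots,g(m-1)$ are all defined, and $G(t,g)=\bot$ otherwise.
* $V^{s,K}$: here $L(s)=G(s,g)=K$, and $G(t,g)=\varphi_K(g(x))$ if $t*x\preceq s$. All other values are 0.
* $O^s$: the same as $V^{s,0}$, except that $L(s)=G(s,g)=\bot$.

The inputs $Z^m$ and $V^{s,K}$ are simple, and
$$
B_{\mathcal T}(Z^m)=0,\qquad B_{\mathcal T}(V^{s,K})=K\quad(s\in\mathcal T).\tag{3}
$$
Also $Z^0\sqsupseteq Z^1\sqsupseteq\cdots$ and $O^s\sqsubseteq V^{s,0}\sqsubseteq Z^0$. The idea of passing a fresh number $K$ up a path comes from [7, 8].

**Lemma 5.** *If $\Psi$ is Scott continuous and $\Psi(V^{s,K})=K$ for all $K$, then $\Psi(O^s)=\bot$.*

*Proof.* Obtain $O^{s,K}$ from $O^s$ by replacing $\varphi_0$ with the function that is 0 on numbers below $K$ and $\bot$ elsewhere. These inputs increase with $K$, their supremum is $O^s$, and $O^{s,K}\sqsubseteq V^{s,K}$. If $\Psi(O^s)=v\in\mathbb N$, then $\Psi(V^{s,K})=v$ for all large $K$, which is impossible. ∎

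### 4.2 The main lemma

Fix a normal expression with free variables $L,G$. All its bound variables have type $\mathsf N$, because each is bound either in a level-1 cut or in the second argument of $G$.

An *instance* $a=(E,\rho)$ consists of a subexpression $E$ and an assignment $\rho$ of elements of $\mathbb N_\bot$ to the variables bound above it. It denotes a continuous function from inputs to $\mathbb N_\bot$.

The sequence $a(Z^m)$ decreases, so it has an eventual value $a^*$. Call $a$ *robust* if $a^*\ne\bot$, and put
$$
\mathrm{Div}(a)=\{s:a(O^s)=\bot\}.
$$
If $a$ is robust and $s\notin\mathrm{Div}(a)$, then $a(O^s)=a^*$, since $O^s\sqsubseteq Z^0$.

**Lemma 6.** *If $a=(E,\rho)$ is robust, then $\mathrm{Div}(a)\in I_{|E|_2}$.*

*Proof.* We use induction on $E$, for all $\rho$ at once. If $E$ is a variable, then $\mathrm{Div}(a)$ is empty.

*Case $E=\theta(E_0,E_1,\dots)$.* Put $a_i=(E_i,\rho)$. Lemma 2 gives $\theta(a_0^*,a_1^*,\dots)=a^*$. By continuity, this value is forced by a finite set $J$ of coordinates at which $a_i^*\neq\bot$. Hence $\mathrm{Div}(a)\subseteq\bigcup_{i\in J}\mathrm{Div}(a_i)$. Apply the induction hypothesis and Lemma 1(1).

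*Case $E=(\lambda\vec x.E_0)E_1\cdots E_r$.* For $i\ge1$ put $a_i=(E_i,\rho)$, and let $b=(E_0,\rho[x_i:=a_i^*])$. For large $m$ we have $a(Z^m)=b(Z^m)$, so $b$ is robust. Suppose $s$ lies outside $\mathrm{Div}(b)$ and outside $\mathrm{Div}(a_i)$ for each robust $a_i$. Then $a_i(O^s)\sqsupseteq a_i^*$ for all $i$, so $a(O^s)\sqsupseteq b(O^s)\ne\bot$. Again the induction hypothesis and Lemma 1(1) apply.

*Case $E=L\,E_1$.* By strictness, $c=(E_1,\rho)$ is robust. We have $\mathrm{Div}(a)\subseteq\mathrm{Div}(c)\cup\{c^*\}$.

*Case $E=G\,E_1\,(\lambda y.E_2)$.* Again $c=(E_1,\rho)$ is robust; let $t=c^*$. The input $Z^m$ demands $g(x)$ whenever $m>x$. Therefore every $b_x=(E_2,\rho[y:=x])$ with $x\in\mathbb N$ is robust. The definition of $O^s$ gives
$$
\mathrm{Div}(a)\subseteq\mathrm{Div}(c)\cup\{t\}\cup\bigcup_x\mathrm{Div}(b_x)_{t*x}.\tag{4}
$$
Each $\mathrm{Div}(b_x)$ lies in $I_{|E_2|_2}$, and $|E_2|_2<|E|_2$. Apply both parts of Lemma 1. ∎

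**Proof of Theorem A, (c)⇒(a).** Suppose $M$ weakly computes $B_{\mathcal T}$. Apply Proposition 4(1) to $M\,L\,G$, obtaining $E$. Let $a$ be $E$ with the empty assignment. By (3), $a$ is robust. By (3) and Lemma 5, $\mathcal T\subseteq\mathrm{Div}(a)$. Lemma 6 gives $\mathrm{rk}(\mathcal T)\le|E|_2<\kappa_k$. ∎

### 4.3 The fan functional

Suppose a term of $\mathrm T^{\rm fan}$ weakly computes $B_{\mathcal T}$. Treat Fan as a free variable with a fixed value and apply Proposition 4(2). The bound variables now have type $\mathsf N$ (under $G$) or type $\mathsf N\to\mathsf N$ (under Fan). Assign numbers to the former and members of $2^{\mathbb N}$ to the latter. Assignments then range over spaces $\mathbb N^p\times(2^{\mathbb N})^q$.

**Lemma 7.** *If $C$ is compact and $(E,\rho)$ is robust for all $\rho\in C$, then*
$$\mathrm{Div}(E,C):=\bigcup_{\rho\in C}\mathrm{Div}(E,\rho)\in I_{|E|_1}.$$

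*Proof.* If an expression is robust on $C$, its value at $Z^0$ is locally constant on $C$, by Scott continuity. So $C$ splits into finitely many compact pieces on which that value is constant. By Lemma 1(1), we may treat the pieces separately. Now use induction on $E$.

* For a numeral or a number variable, the set is empty.
* For $f\,E_1$ with $f$ a bound variable, $E_1$ is robust on $C$, and $\mathrm{Div}(E,C)\subseteq\mathrm{Div}(E_1,C)$.
* For a case gate, the selector is robust on $C$. Assume its value is constantly $i$. Then branch $i$ is robust on $C$, and $\mathrm{Div}(E,C)$ is covered by the sets for the selector and that branch.
* For $\mathrm{least}(E_0,E_1,\dots)$, assume its value is constantly $v$. Then $E_0,\dots,E_v$ are robust on $C$, and their sets cover $\mathrm{Div}(E,C)$.
* For $L\,E_1$ and $G\,E_1(\lambda y.E_2)$, assume $E_1$ has constant value $t$. Argue as in Lemma 6, using $\mathrm{Div}(E_2,C\times\{x\})$ in (4).
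* For $\mathrm{Fan}(\lambda f.E_1)$, the expression $E_1$ is robust on the compact set $C\times2^{\mathbb N}$, and $\mathrm{Div}(E,C)=\mathrm{Div}(E_1,C\times2^{\mathbb N})$. ∎

As before, (3) and Lemma 5 now give $\mathrm{rk}(\mathcal T)<\varepsilon_0$. Hence $\mathrm{ht}(\mathcal T)<\varepsilon_0$.

## 5. The matching upper bound

We identify ordinals below $\varepsilon_0$ with their standard notations. Put $\omega_0(n)=n$ and $\omega_{j+1}(n)=\omega^{\omega_j(n)}$, so that $\kappa_j=\sup_n\omega_j(n)$.

Let $(A_\beta)_{\beta<\varepsilon_0}$ be a family of subsets of $D_\sigma$. Write $h\Vdash\gamma$ if $h\,\delta\in A_\delta$ for all $\delta<\gamma$. Call $p$ *progressive* if $h\Vdash\beta$ always implies $p\,\beta\,h\in A_\beta$. The following lemma is Gentzen's jump construction [3] in functional form.

**Lemma 8.** *Let $\sigma$ have level $l\ge1$. For all $j,n$ there is a closed term $R$ of $\mathrm T_{l+j-1}$ such that $R\,p\Vdash\omega_j(n)$ for every family and every $p$ progressive for it.*

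*Proof.* We use induction on $j$. For $j=0$, apply $h\mapsto\lambda\delta.\,p\,\delta\,h$ explicitly $n$ times to any closed term.

For the step, let $\sigma'=\mathsf N\to(\mathsf N\to\sigma)\to(\mathsf N\to\sigma)$, which has level $l+1$. Put
$$
A'_\beta=\{u:\text{for all }\gamma,h,\ \ h\Vdash\gamma\text{ implies }u\,\gamma\,h\Vdash\gamma+\omega^\beta\}.
$$
Define $p'\,\beta\,w\,\gamma\,h\,\delta$ to be $h\,\delta$ if $\delta<\gamma$, and $p\,\gamma\,h$ if $\delta=\gamma$. If $\gamma<\delta<\gamma+\omega^\beta$, find primitive recursively $\beta'<\beta$ and $q\in\mathbb N$ with $\delta<\gamma+\omega^{\beta'}q$. Then return $h_q\,\delta$, where
$$
h_0=h,\qquad h_{i+1}=w\,\beta'\,(\gamma+\omega^{\beta'}i)\,h_i .
$$
In all other cases return a default value. This definition uses recursors of level at most $l$.

Suppose $w\,\beta'\in A'_{\beta'}$ for all $\beta'<\beta$, and $h\Vdash\gamma$. Then $h_i\Vdash\gamma+\omega^{\beta'}i$ by induction on $i$. So $p'$ is progressive for $A'$.

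Let $R'$ be the term given by the induction hypothesis for $\sigma'$, and let $\alpha=\omega_j(n)$. Then $p'\,\alpha\,(R'p')\in A'_\alpha$. For any closed $h$, it follows that $p'\,\alpha\,(R'p')\,0\,h\Vdash\omega^\alpha$. All recursors used have level at most $l+j$. ∎

**Proof of Theorem A, (a)⇒(b).** Let the oracle supply, for each $t\in\mathcal T$, whether $t$ is a leaf, the ordinal $\mathrm{rk}(t)$, and a list of $U_t$ with children before parents.

For $b:\mathsf N\to\mathsf N$, define $\mathrm{Step}(b)(t)$ as follows. Go through $U_t$ in the listed order, building a table of values coded as a number. At a leaf $u$, enter $L(u)$. At an internal node $u$, enter $G(u,g)$, where $g(x)$ is the table entry for $u*x$ if $u*x\in U_t$, and is $b(u*x)$ otherwise. Return the entry for $t$.

This is a $\mathrm T_0$ term in $L,G,b$ and the oracle. Fix a total input. By (2), if $b$ agrees with $B$ on all nodes of rank below $\mathrm{rk}(t)$, then $\mathrm{Step}(b)(t)=B(t)$.

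Let $A_\beta$ be the set of $b$ that agree with $B$ on all nodes of rank $\beta$. Then
$$p\,\beta\,h=\mathrm{Step}(\lambda r.\,h\,(\mathrm{rk}(r))\,r)$$
is progressive. Choose $n$ with $\mathrm{rk}(\mathcal T)<\omega_k(n)$, and apply Lemma 8 with $l=1$ and $j=k$. The term $R\,p\,(\mathrm{rk}(\mathcal T))\,\langle\rangle$ computes $B_{\mathcal T}$. ∎

The implication (b)⇒(c) is trivial, and (b) also gives the positive half of the assertion about Fan. This completes the proof of Theorem A.

**Proof of Corollary A′.** Label the root of $\mathcal T[\alpha]$ with $\alpha$. Nodes labelled 0 are leaves. Child $x$ of a node labelled $\beta>0$ is labelled $\beta[x]$. Here $(\gamma+1)[x]=\gamma$, and at limits we use the standard increasing fundamental sequences. This tree is primitive recursive.

We show by induction that a node $t$ labelled $\beta$ has rank $\beta$. Lemma 1(2) gives $\mathrm{rk}(t)\le\beta$. If $\beta>0$, then (2) gives $\beta[x]<\mathrm{rk}(t)$ for all but finitely many $x$, so $\beta\le\mathrm{rk}(t)$.

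We may therefore take $U_t=\{t\}$. The oracle in the preceding proof is then primitive recursive, hence $\mathrm T_0$-definable. The negative assertions follow from Theorem A. For the last assertion take $\alpha=\kappa_k$. ∎

## 6. The uniform theorem

Theorem B needs a separate argument, since a weak bar recursor need not work on a tree as high as $\mathcal T[\varepsilon_0]$.

For a finite or infinite sequence $s$, let $\chi_s$ be the strict characteristic function of the set of its finite prefixes. For finite $s$, the *comb* $\mathcal C_s$ is the tree whose internal nodes are the prefixes of $s$. We show that recursion along combs is not uniformly definable, even when $\chi_s$ is supplied directly.

**Proposition 9.** *No term $\Psi$ of $\mathrm T^{\parallel}$ satisfies $\Psi(\chi_s,V^{s,K})=K$ for all $K$ and all finite $s$ with entries at least 2.*

*Proof.* Suppose $\Psi$ does. Represent $\Psi\,\chi\,L\,G$ by a normal expression. Its instances are defined as in §4.2 and are now functions of $(\chi,L,G)$. There are countably many, say $a_0,a_1,\dots$.

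*Choosing a path.* We build an infinite sequence $p$. Suppose $s=p|n$ has been chosen. For each $i\le n$ with $a_i(\chi_s,Z^0)\ne\bot$, continuity gives a finite set of arguments of $\chi_s$ whose values force this result. Choose $p(n)\ge2$ so that no member of these finitely many finite sets extends $s*p(n)$.

For $n'>n$, the functions $\chi_{p|n'}$ and $\chi_s$ differ only on extensions of $s*p(n)$. So all these results persist. Consequently $a(\chi_{p|n},Z^0)$ is eventually constant for every instance $a$.

Put $X_n=(\chi_{p|n},V^{p|n,0})$. Since $V^{p|n,0}\sqsubseteq Z^0$, each instance $a$ has a value $\bar a\in\mathbb N_\bot$ such that
$$
a(X_n)\sqsubseteq\bar a\ \text{ for all large }n,\qquad a(X_n)=\bar a\ \text{ for infinitely many }n.
$$

Let $X_\infty=(\chi_p,L,G)$, where $G(t,g)=\varphi_0(g(x))$ if $t*x$ is a prefix of $p$, and all other values of $L$ and $G$ at numerical indices are 0. As before, $L$ and $G$ are strict in $t$. Then
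$$
X_n,\quad X_\infty,\quad(\chi_{p|n},O^{p|n})\quad\text{agree at every index $t$ with $|t|<n$.}\tag{5}
$$

*Claim: $\bar a\sqsubseteq a(X_\infty)$ for every instance $a=(E,\rho)$.*

We use induction on $E$, assuming $\bar a=v\in\mathbb N$. Variables are trivial.

* For a gate with argument instances $b_i$, Lemma 2 gives $\theta(\bar b_0,\bar b_1,\dots)=v$. The induction hypothesis and monotonicity give $a(X_\infty)=v$.
* For a cut $(\lambda\vec x.E_0)E_1\cdots E_r$ with argument instances $b_i$, let $b=(E_0,\rho[x_i:=\bar b_i])$. For large $n$ we have $a(X_n)\sqsubseteq b(X_n)$, so $\bar b=v$. By induction, $b(X_\infty)=v$ and $\bar b_i\sqsubseteq b_i(X_\infty)$. Hence $a(X_\infty)=v$.
* For an application of $\chi$, $L$ or $G$, let $c$ be the instance giving its index. By strictness, $\bar c$ is a number $t$, and $c(X_\infty)=t$ by induction. Now (5) gives the result at once, unless $E=G\,E_1(\lambda y.E_2)$ and $t*x$ is a prefix of $p$ for some $x$. In that case $v=0$, and $(E_2,\rho[y:=x])$ is defined at infinitely many $X_n$. By induction it is defined at $X_\infty$, so $a(X_\infty)=0$.

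This proves the claim. Since $\Psi(X_n)=0$ for all $n$, we obtain $\Psi(X_\infty)=0$. By continuity, this value is forced by the restriction of $X_\infty$ to indices of length below some $n$. By (5), $\Psi(\chi_{p|n},O^{p|n})=0$. This contradicts Lemma 5, applied to $\Psi(\chi_{p|n},-)$. ∎

**Proof of Theorem B.** In $\mathrm T_0+\min$, define
$$
F^S_\chi(f)=\text{the least $j$ with }\chi(\langle f(0),\dots,f(j)\rangle)=0,\qquad F^K_\chi(f)=f(F^S_\chi(f)).
$$
Let $\chi=\chi_s$, where $s$ has entries at least 2. Both functionals are then finite case distinctions, so they are $\mathrm T_0^{\rm str}$-definable.

If $t\preceq s$, then $F^S_\chi(t0^\omega)=|t|$, and $F^K_\chi(t\,i^\omega)=i$ for $i=0,1$. If $t=r*y$ is a leaf of $\mathcal C_s$, then $F^S_\chi(t0^\omega)=|r|$, and $F^K_\chi(t\,i^\omega)=y$ for $i=0,1$. So $\mathcal C_s$ is both the Spector tree of $F^S_\chi$ and the Kohlenbach tree of $F^K_\chi$. Given a weak bar recursor $\Phi$, the term $\lambda\chi LG.\,\Phi\,F_\chi\,L\,G\,\langle\rangle$ would contradict Proposition 9, by (3).

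For a simplified recursor, we let each value carry its node. Given $(L,G)$, put
$$
\mathrm{node}(2u+1)=u,\quad\mathrm{val}(2u+1)=L(u),\quad\mathrm{node}(2\langle u,v\rangle)=u,\quad\mathrm{val}(2\langle u,v\rangle)=v .
$$
Define $G'(g)=2\langle t,\,G(t,\mathrm{val}\circ g)\rangle$, where $t$ is the parent of $\mathrm{node}(g(0))$. This is $\mathrm T_0^{\rm str}$-definable from $L$ and $G$. By induction on the tree, the simplified recursor with step $G'$ returns at $t$ a number $y$ with $\mathrm{node}(y)=t$ and $\mathrm{val}(y)=B(t)$. Applying val at the root gives the same contradiction. ∎

## 7. Transfer to total models

Let $\mathbf A$ be an extensional total model of $\mathrm T_0$ over $\mathbb N$, such as $\mathsf{Ct}$, $\mathsf{HEO}$ or the full type structure. Give $\mathrm T+\min$ the Kleene-style partial interpretation of [7, §4.2]. Relate $D$ to $\mathbf A$ by the logical relation that is equality of numbers at type $\mathsf N$.

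The induction proving the adequacy lemma of [7, §4.2] shows that, if a term has a value in $\mathbf A$, its Scott denotation at related arguments is related to that value. Simple inputs are related to their interpretations in $\mathbf A$. So the lower bounds of Theorem A for $\mathrm T_k+\min$ hold in $\mathbf A$.

Also, Fan is related to the fan functional of $\mathsf{Ct}$. The tree $\mathcal T[\varepsilon_0]$ is the Spector tree of the total computable functional $F^S_\chi$, where $\chi$ is the characteristic function of its internal nodes. Hence **in $\mathsf{Ct}$, $\mathrm{BR}_0$ is not $\mathrm T+\min$ computable from the fan functional and any oracle.**

## 8. Bar recursion is complete for Kleene computability

We now work in $\mathsf{Ct}$. Fix $k$ and put $X=\mathsf{Ct}(k)$. Products and finite sequences are coded as usual, as primitive recursive retracts of pure types. For $s\in X^*$, let $\hat s$ be its extension by zeros. Then
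$$
\mathrm{BR}_k(Y,L,G)(s)=\begin{cases}L(s)&Y(\hat s)<|s|,\\G(s,\lambda\xi.\,\mathrm{BR}_k(Y,L,G)(s*\xi))&\text{otherwise.}\end{cases}
$$

We use the following standard facts [6; 8, Chapters 5 and 8].

* **(F1)** A total functional that is Kleene computable from elements of $\mathsf{Ct}$ belongs to $\mathsf{Ct}$. Both Kleene computability and $\mu$-computability are closed under substituting $\lambda$-abstractions for arguments, with the correct result wherever those abstractions are total.
* **(F2)** $\mathsf{Ct}$ is the type structure over discrete $\mathbb N$ in limit spaces. Thus every functional preserves convergence of sequences, and $g_n\to g$ exactly when $g_n(\xi_n)\to g(\xi)$ whenever $\xi_n\to\xi$. The elements of $\mathsf{Ct}(2)$ are the continuous functions on Baire space.
* **(F3)** $\mathrm{BR}_k$ is a total, Kleene-computable element of $\mathsf{Ct}$ [5, 13].

Facts (F1) and (F3) give the "if" direction of Theorem C. The other direction follows from a stronger statement, which also covers partial and relative computations.

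**Theorem 10.** *Let $e$ be a Kleene index whose arguments have levels at most $k+2$. There is a $\mu$-computable partial functional $M$ such that $M(\mathrm{BR}_k,\vec a)=\{e\}(\vec a)$ whenever the right side is defined.*

The difficulty is that $\mathrm{BR}_k$ accepts only total arguments. We need a stopping functional that terminates on every path, including paths built from wrong guesses about intermediate results. We therefore attach to each guess a claimed modulus of convergence, so that every wrong guess is eventually refuted.

### 8.1 Computing moduli

The next lemma is a form of Grilliot's trick [4]. Approximations with moduli are also standard in the study of 1-sections [10]. We need a version that terminates even on incorrect data.

**Lemma 11.** *There is a total $\mu$-computable functional $\mathrm{Mod}(\Theta,(g_n)_n,g,m)$, where $\Theta:(X\to\mathbb N)\to\mathbb N$ and $g_n,g,m:X\to\mathbb N$, with the following property. If $g_n(\xi)=g(\xi)$ whenever $n\ge m(\xi)$, then $\Theta(g_n)=\Theta(g)$ for all $n\ge\mathrm{Mod}(\Theta,(g_n)_n,g,m)$.*

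*Proof.* Put $g'_n(\xi)=g_n(\xi)$ if $n<m(\xi)$, and $g'_n(\xi)=g(\xi)$ otherwise. Under the stated hypothesis, $g'_n=g_n$. The rest of the proof does not use that hypothesis.

For $u\in\mathbb N^{\mathbb N}$, let $g^u(\xi)=g'_n(\xi)$ for the least $n<m(\xi)$ with $u(n)\ne0$. If there is no such $n$, let $g^u(\xi)=g(\xi)$. Then $g^u=g$ if $u=0^\omega$. Otherwise $g^u=g'_n$, where $n$ is least with $u(n)\ne0$.

The map $u\mapsto\Theta(g^u)$ is primitive recursive in the data, so it is continuous at $0^\omega$. Thus $\Theta(g'_n)=\Theta(g)$ for all large $n$.

Let $u_j(n)=1$ if $n\ge j$ and $\Theta(g'_n)\ne\Theta(g)$, and let $u_j(n)=0$ otherwise. Then $\Theta(g^{u_j})=\Theta(g)$ if and only if $u_j=0^\omega$, and this holds for large $j$. Let Mod be the least $j$ with $\Theta(g^{u_j})=\Theta(g)$. ∎

### 8.2 Positions in a Kleene computation

Fix $e$. Everything below is uniform in $\vec a$, which we suppress.

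A *move* is either $\mathrm{call}(\xi)$ with $\xi\in X$, or $\mathrm{ret}(v,j)$ with $v,j\in\mathbb N$. A *position* is a finite sequence of moves. Moves form a primitive recursive retract of $X$, so $\mathrm{BR}_k$ provides bar recursion over positions. For $i\le k$, fix primitive recursive maps $\iota_i:\mathsf{Ct}(i)\to X$ and $\pi_i:X\to\mathsf{Ct}(i)$ with $\pi_i\iota_i=\mathrm{id}$.

We assign to each position a *task*, which is either a finished value or a Kleene index with an argument list. The task at $\langle\rangle$ is $\{e\}(\vec a)$. At the same time we define $h(s)\in\mathbb N$ and $\Theta_s:(X\to\mathbb N)\to\mathbb N$, according to the task at $s$.

1. *A finished value $v$, or an instance of S1, S2, S3 or S7 with value $v$.* Put $h(s)=v+1$ and $\Theta_s=0$. All children have the finished value 0. Ill-formed tasks are treated as the finished value 0.
2. *A composition (S4, or S5 at a successor).* Put $h(s)=0$ and $\Theta_s(g)=g(0^X)$. Each $s*\mathrm{call}(\xi)$ carries the inner computation. Each $s*\mathrm{ret}(v,j)$ carries the outer computation, with $v$ as the inner result.
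3. *A task that just returns the result of another (S6, S9, or S5 at zero).* Proceed as in case 2, except that $s*\mathrm{ret}(v,j)$ carries the finished value $v$.
4. *An instance $\Psi(\lambda\eta^i.\{e'\}(\Psi,\eta,\vec b))$ of S8.* Here $i\le k$. Put $h(s)=0$ and $\Theta_s(g)=\Psi(g\circ\iota_i)$. The position $s*\mathrm{call}(\xi)$ carries $\{e'\}(\Psi,\pi_i\xi,\vec b)$, and $s*\mathrm{ret}(v,j)$ carries the finished value $v$.

Every higher-type argument of the task at $s$ is either a member of $\vec a$, or $\pi_i\xi$ for a move $\mathrm{call}(\xi)$ in $s$. Using pointers for these arguments, we can code the task by a number, computed from $s$ by ordinary primitive recursion. Only finitely many types occur. Hence $h(s)$ and $\Theta_s(g)$ are primitive recursive in $s,g,\vec a$. They do not depend on the labels $j$.

Define the *convergent* positions and their values inductively.

* If $h(s)>0$, then $s$ converges with value $\mathrm{val}(s)=h(s)-1$.
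* Suppose $h(s)=0$, and there is $g_s\in\mathsf{Ct}(k+1)$ such that every $s*\mathrm{call}(\xi)$ converges with value $g_s(\xi)$. Put $v_s=\Theta_s(g_s)$. If all $s*\mathrm{ret}(v_s,j)$ converge, then $s$ converges with their common value.

In the second clause, call $s*\mathrm{call}(\xi)$ and $s*\mathrm{ret}(v_s,j)$ the *true children* of $s$. The true-child relation is well-founded on convergent positions. By induction on Kleene computations, any position whose task terminates converges with the same value.

From now on, assume that $\{e\}(\vec a)$ is defined. Then $\langle\rangle$ converges with that value.

### 8.3 Approximations

If $h(s)>0$, put $A_n(s)=h(s)-1$ for all $n$. Otherwise put
$$
A_0(s)=0,\qquad A_{n+1}(s)=A_n(s*\mathrm{ret}(q_n(s),0)),
$$
where, for any $s$,
$$
q_n(s)=\Theta_s(\lambda\xi.\,A_n(s*\mathrm{call}(\xi))).
$$
These functionals are total and do not depend on the labels $j$.

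They are also primitive recursive in $\mathrm{BR}_k$. Given $s$ and $n$, use the constant stopping functional $n$. Let the step functional send $(u,w)$ to

* $h(su)-1$, if $h(su)>0$;
* $0$, if $h(su)=0$ and $|u|\ge n$;
* $w(\mathrm{ret}(\Theta_{su}(w\circ\mathrm{call}),0))$, otherwise.

By downward induction, the bar recursion has value $A_{n-|u|}(su)$ at every $u$ with $|u|\le n$.

**Lemma 12.** *If $s$ is convergent and $s_n\to s$, then $A_n(s_n)\to\mathrm{val}(s)$. If also $h(s)=0$, then $q_n(s_n)\to v_s$.*

*Proof.* We use induction along true children. By (F2), $h(s_n)=h(s)$ for large $n$. This settles the case $h(s)>0$.

Suppose $h(s)=0$, and put $g_n=\lambda\xi.\,A_n(s_n*\mathrm{call}(\xi))$. If $\xi_n\to\xi$, then $s_n*\mathrm{call}(\xi_n)\to s*\mathrm{call}(\xi)$. The induction hypothesis gives $g_n(\xi_n)\to g_s(\xi)$. By (F2), $g_n\to g_s$, and so $q_n(s_n)=\Theta_{s_n}(g_n)\to v_s$.

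Apply this to the shifted sequence $(s_{n+1})_n$. For large $n$,
$$A_{n+1}(s_{n+1})=A_n(s_{n+1}*\mathrm{ret}(v_s,0)).$$
By the induction hypothesis, this tends to $\mathrm{val}(s*\mathrm{ret}(v_s,0))=\mathrm{val}(s)$. ∎

### 8.4 Proof of Theorem 10

Read a move $\mathrm{ret}(v,j)$ made at $s$ as the claim that $q_n(s)=v$ for all $n\ge j$.

**The stopping functional.** Call a position $u$ *closed* if either $h(u)>0$, or $u$ has a prefix $s*\mathrm{ret}(v,j)$ with $q_n(s)\ne v$ for some $n$ in the range $j\le n\le|u|$. Put
$$
Y(\alpha)=\text{the least $N$ such that $\alpha|N$ is closed}.
$$
This is $\mu$-computable from $\mathrm{BR}_k$.

To see that $Y$ is total, suppose no prefix of $\alpha$ is closed. Then $h$ vanishes along $\alpha$, and every claim made along $\alpha$ is correct. By Lemma 12, a correct claim $\mathrm{ret}(v,j)$ at a convergent position $s$ has $v=v_s$. By induction on $N$, each $\alpha|N$ is therefore convergent and has $\alpha|(N+1)$ as a true child. This contradicts well-foundedness.

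**The step functional.** Read the values of a function $w$ on moves as pairs $\langle w_0,w_1\rangle$. If $h(s)>0$, put $G(s,w)=\langle h(s)-1,0\rangle$. Otherwise let
$$
g=w_0\circ\mathrm{call},\qquad m=w_1\circ\mathrm{call},\qquad v=\Theta_s(g),
$$
$$
j=\mathrm{Mod}\bigl(\Theta_s,\ (\lambda\xi.\,A_n(s*\mathrm{call}(\xi)))_n,\ g,\ m\bigr),
$$
and put
$$
G(s,w)=\bigl\langle\,w_0(\mathrm{ret}(v,j)),\ \ 1+\max\{j,\ w_1(\mathrm{ret}(v,j))\}\,\bigr\rangle .
$$
By Lemma 11, $G$ is total and $\mu$-computable from $\mathrm{BR}_k$. By (F1), both $Y$ and $G$ lie in $\mathsf{Ct}$. So $W=\mathrm{BR}_k(Y,\lambda s.0,G)$ is defined.

**Correctness.** Call $s$ *sound* if $h$ vanishes on its proper prefixes and every claim in $s$ is correct. A sound position has no closed proper prefix. Thus $Y(\hat s)\ge|s|$, and $W(s)=G(s,\lambda z.W(s*z))$.

We prove the following for sound convergent $s$, by induction along true children:
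$$
W(s)=\langle\mathrm{val}(s),N\rangle\ \text{ for some $N$ such that }A_n(s)=\mathrm{val}(s)\text{ for all }n\ge N.\tag{6}
$$

If $h(s)>0$, this is immediate. Suppose $h(s)=0$. Every $s*\mathrm{call}(\xi)$ is a sound true child. So in the computation of $G$ we have $g=g_s$, and $A_n(s*\mathrm{call}(\xi))=g(\xi)$ whenever $n\ge m(\xi)$.

It follows that $v=v_s$. Lemma 11 gives $q_n(s)=v$ for all $n\ge j$. Hence $s'=s*\mathrm{ret}(v,j)$ is also a sound true child. By the induction hypothesis, $W(s')=\langle\mathrm{val}(s),N'\rangle$, with $N'$ as in (6) for $s'$. For $n\ge\max(j,N')$,
$$
A_{n+1}(s)=A_n(s*\mathrm{ret}(v,0))=A_n(s')=\mathrm{val}(s).
$$
This proves (6).

The empty position is sound and convergent. So $\{e\}(\vec a)$ is the first component of $W(\langle\rangle)$. By (F1), this is $\mu$-computable from $\mathrm{BR}_k$ and $\vec a$. Theorems 10 and C follow. ∎
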